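\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref,cleveref}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ddom}{d_{\mathrm{dom}}}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{problem}{Problem}

\title{Dominating complete minors in graphs with given average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{dominating $K_t$-model} in a graph is a sequence of $t$ disjoint connected subgraphs in which every vertex of a later subgraph has a neighbor in each earlier one. The average degree needed to force such a model was known to lie between the orders $t\log t$ and $t(\log t)^2$. We determine it asymptotically: it is $(2+o(1))t\ln t$. One step of the proof loosely resembles the greedy choice of maximal connected pieces by which M\'esz\'aros and Steiner found complete minors in digraphs.
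\end{abstract}

\section{Introduction}

Let $d(t)$ be the supremum of the average degrees of graphs without a $K_t$-minor. Kostochka~\cite{K84} and Thomason~\cite{T84} showed that $d(t)$ has order $t\sqrt{\log t}$, and Thomason~\cite{T01} later found its asymptotic value $(0.638\ldots+o(1))t\sqrt{\ln t}$. For three decades this function also governed the best bound towards Hadwiger's conjecture. That conjecture has now been disproved~\cite{O26}, whereas its linear relaxation has been proved by Norin and Steiner~\cite{NS26}. We refer to Postle and Wood~\cite{PW26} for an account of these developments.

Illingworth and Wood~\cite{IW25} introduced a stronger kind of complete minor. A \emph{dominating $K_t$-model} in a graph is a sequence $(T_1,\dots,T_t)$ of pairwise disjoint non-empty connected subgraphs such that, whenever $i<j$, every vertex of $T_j$ has a neighbor in $T_i$. Asking this of only one vertex of $T_j$ gives back the usual $K_t$-minor. Dominating models have since been studied in connection with the chromatic number~\cite{GNTT26,IS26} and the independence number~\cite{KWY26}. In particular, Illingworth and Steiner~\cite{IS26} showed that excluding one does not guarantee $(t-1)$-colorability.

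The basic extremal problem for this notion is to determine $\ddom(t)$, the supremum of the average degrees of graphs without a dominating $K_t$-model. Illingworth and Wood~\cite{IW25} proved an exponential upper bound and, using random graphs, a lower bound of order $t\log t$. Gir\~ao, Norin, Tamitegama and Tan~\cite{GNTT26} brought the upper bound down to a nearly linear one. To our knowledge, the best estimates so far were
\begin{equation*}
\Omega(t\log t)\le \ddom(t)\le O\big(t(\log t)^2\big).
\end{equation*}
We close this gap and also find the leading constant, which gives the analogue of Thomason's theorem for dominating models.

\begin{thm}\label{thm:main}
As $t\to\infty$ we have
\begin{equation*}
\ddom(t)=(2+o(1))\,t\ln t.
\end{equation*}
\end{thm}

Excluding a dominating $K_t$-model is inherited by subgraphs, so \Cref{thm:main} also improves the coloring bound that follows from~\cite{GNTT26}.

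\begin{corollary}\label{cor:col}
Every graph without a dominating $K_t$-model has degeneracy, and hence chromatic number and list chromatic number, at most $(2+o(1))t\ln t$.
\end{corollary}

In several coloring theorems, excluding triangles saves exactly one logarithmic factor. With the correct order of $\ddom(t)$ at hand, these theorems yield linear bounds.

\begin{corollary}\label{cor:tri}
A triangle-free graph without a dominating $K_t$-model has fractional chromatic number at most $(8+o(1))t$. If it is also regular, then its chromatic number is at most $(2+o(1))t$.
\end{corollary}

\smallskip

We find the subgraphs $T_1,T_2,\dots$ one at a time, each time passing to a dense subgraph dominated by the last one. A random set is an efficient dominating set, so the difficulty lies in making it connected at almost no extra cost. For this we use a greedy procedure, loosely in the spirit of M\'esz\'aros and Steiner~\cite{MS21}. They split a digraph greedily into maximal strongly connected $2$-colorable pieces. Since nothing more can be absorbed into a piece, the connections between the pieces are severely restricted. We likewise grow connected pieces until they are maximal. In our setting a vertex is absorbed if it merges many pieces relative to its degree, and maximality says that the pieces share few neighbors (\Cref{thm:pieces}). They can then be examined separately.

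Some further ingredients have earlier sources. Merging components according to a cost-to-benefit ratio goes back to Klein and Ravi~\cite{KR95}. Passing to a minimal subgraph above a shifted density threshold is Mader's device~\cite{M72}, and the concave correction in our threshold is in the spirit of Koml\'os and Szemer\'edi~\cite{KS96}. Our lower bound runs the random graph argument of~\cite{IW25} in an unbalanced bipartite graph.

\paragraph{Notation.}
Graphs are finite and simple, and $v(G)$ and $e(G)$ are the numbers of vertices and edges of $G$. For $X\subseteq V(G)$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $\vol_G(X)$ for the sum of the degrees in $G$ of the vertices of $X$. We identify an induced subgraph with its vertex set when convenient.

\section{Proofs}

\subsection{Maximal pieces}

Let $A$ be an independent set in a graph $G$ and let $S\subseteq A$. The \emph{$S$-pieces} are the components of $G-(A\setminus S)$, and $q(S)$ is their number. For $x\in A\setminus S$, let $\pi_S(x)$ be the number of $S$-pieces containing a neighbor of $x$. We measure the overlap of the neighborhoods of the pieces by
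\begin{equation*}
\mu(S):=\sum_{x\in A\setminus S}\max\{\pi_S(x)-1,0\}.
\end{equation*}
The upper bound in \Cref{thm:main} rests on the following statement.

\begin{thm}\label{thm:pieces}
Let $G$ be a graph with at most $m$ edges, let $A$ be an independent set in $G$, and let $S_0\subseteq A$. For every real $k>0$ and integer $r\ge 1$ there is a set $S$ with $S_0\subseteq S\subseteq A$ such that
\begin{enumerate}[(i)]
\item every $S$-piece contains an $S_0$-piece, and $|S\setminus S_0|\le q(S_0)$,
\item $\vol_G(S\setminus S_0)\le 2rm/k$, and
\item $\mu(S)\le\max\{k(q(S)-1),\,2^{-r}m\}$.
\end{enumerate}
\end{thm}

\begin{proof}
We start from $S=S_0$ and perform rounds $j=1,\dots,r$. If $\mu(S)\le k(q(S)-1)$ at the beginning of a round, we stop altogether. Otherwise, in round $j$ we keep adding to $S$ a vertex $x\in A\setminus S$ with
\begin{equation*}
\pi_S(x)-1>2^{-j}\deg(x),
\end{equation*}
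for as long as one exists. Adding $x$ merges $\pi_S(x)\ge 2$ pieces into one, which gives (i).

At the end of round $j$ no further vertex can be absorbed, so $\mu(S)\le 2^{-j}\vol_G(A)\le 2^{-j}m$. This inequality also holds for $j=0$, that is, before the first round. In particular, (iii) holds whether or not we stop early.

Finally, suppose that round $j$ is performed. At its beginning we have $q(S)-1<\mu(S)/k\le 2^{-(j-1)}m/k$. Each added vertex $x$ lowers $q(S)$ by more than $2^{-j}\deg(x)$, and $q(S)$ stays positive. The vertices added in this round therefore have total degree at most $2m/k$, which proves (ii).
\end{proof}

\subsection{The upper bound}

Throughout this subsection we fix $0<\eps\le 1/100$. For $n\ge 0$ and $d>0$ put
\begin{equation*}
\theta(n,d):=d\cdot\max\Big\{(1-\eps)n-\big(\tfrac12-\eps\big)d,\ \ n-\eps^{-2}d\Big\}.
\end{equation*}
We call a graph $G$ \emph{$d$-dense} if $v(G)\ge(1-2\eps)d$ and $e(G)>\theta(v(G),d)$. We need three elementary facts.
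\begin{enumerate}[(F1)]
\item A $d$-dense graph has more than $d$ vertices, because
\[
\theta(n,d)-\tfrac12n^2\ge\tfrac12(d-n)\big(n-(1-2\eps)d\big).
\]
A graph $G$ that is not $d$-dense has at most $d\cdot v(G)$ edges.
\item With $\kappa:=(\frac12-\eps)d$ and $h(n):=\min\{\eps n,\ \eps^{-2}d-\kappa\}$ we have $\theta(n,d)=d(n-\kappa-h(n))$. The function $h$ is non-decreasing and subadditive, and $\theta$ increases in $n$ with slope at least $(1-\eps)d$. If $n\ge\eps^{-3}d$, then $\theta(n,d)=d(n-\eps^{-2}d)$.
\item We have $\theta(sn,sd)=s^2\theta(n,d)$ for $s>0$. Moreover, $\theta(n,d)-\theta(n,d')\ge\eps n(d-d')$ whenever $0<d'\le d\le n$. Indeed, where the first term attains the maximum, the derivative in $d$ is $(1-\eps)n-(1-2\eps)d\ge\eps n$. Where the second does, we have $\eps^{-2}d\le 2\eps n$, and the derivative is $n-2\eps^{-2}d\ge(1-4\eps)n$.
\end{enumerate}

The next lemma produces one subgraph of the model.

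\begin{lemma}\label{lem:step}
Let $d$ be sufficiently large in terms of $\eps$, and put $d':=d-(1+5\eps)^2\ln d$. Let $G$ be a $d$-dense graph in which every edge has an end of degree at most $\Delta:=2\eps^{-3}d$. Then $G$ has a non-empty connected subgraph and, disjoint from it, a $d'$-dense subgraph all of whose vertices have a neighbor in the former.
\end{lemma}

\begin{proof}
Asymptotic notation refers to $d\to\infty$ with $\eps$ fixed, and is uniform in $G$. The degree condition passes to subgraphs, so we may assume that no proper subgraph of $G$ is $d$-dense. Write $n=v(G)$ and $m=e(G)$. By (F1) we have $n>d$. Deleting an edge shows that $m\le\theta(n,d)+1\le dn$. Together with (F1), this shows that every subgraph $F$ of $G$ has $e(F)\le d\cdot v(F)$. Deleting a vertex and using (F2) shows that every degree exceeds $(1-\eps)d$.

Call a vertex \emph{heavy} if its degree exceeds $\Delta$, and \emph{light} otherwise. The set $A$ of heavy vertices is independent. We refer to the components of $G-A$ as \emph{cells}. If there are at least two cells, then
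\begin{equation}\label{eq:boundary}
|N(X)|>\kappa\qquad\text{for every cell }X.
\end{equation}
To see this, note that $G[X\cup N(X)]$ and $G-X$ are proper subgraphs that together contain all edges. Each contains some vertex along with all its neighbors, so their orders $n_1,n_2$ exceed $(1-\eps)d$. As neither is $d$-dense and $n_1+n_2=n+|N(X)|$, fact (F2) gives
\[
\theta(n,d)<m\le\theta(n_1,d)+\theta(n_2,d)\le d\big(n+|N(X)|-2\kappa-h(n)\big),
\]
which is \eqref{eq:boundary}. In particular, if $A=\emptyset$, then $G$ is a single cell.

\medskip\noindent\emph{Choosing the pieces.}
Put $p:=(1+5\eps)(\ln d)/d$ and $\lambda:=d-d'=(1+5\eps)pd$. Then
\begin{equation}\label{eq:p}
(1-p)^{\kappa}\le d^{-1/2}\qquad\text{and}\qquad(1-p)^{(1-2\eps)d}\le d^{-1}.
\end{equation}
Let $R$ contain each vertex of $G$ independently with probability $p$. A cell $X$ is \emph{missed} if it is not the only cell and $N(X)\cap R=\emptyset$. By \eqref{eq:boundary} and \eqref{eq:p}, this happens with probability at most $d^{-1/2}$. A cell $X$ is \emph{cheap} if $|X|\ge\eps d$ and $N(X)$ contains a vertex of degree at most $d^{3/2}$. For each cheap cell we fix such a vertex $x_X$ in advance. Define
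\[
S_0:=(R\cap A)\cup\{x_X: X\text{ is a missed cheap cell}\}.
\]
Let $W$ be the union of the missed cells with no neighbor in $S_0$, and let $G':=G-W$. Note that no cell in $W$ is cheap.

We apply \Cref{thm:pieces} to $G'$, $A$ and $S_0$ with $k:=\eps^{-2}d'$ and $r:=\lceil 2\log_2 d\rceil\le 3\ln d$. We choose the resulting set $S$ by a fixed rule, so that $S_0$, $W$ and $S$ depend only on $R\cap A$. From now on, \emph{piece} means $S$-piece of $G'$, and $q:=q(S)$.

Suppose that $A\ne\emptyset$. An $S_0$-piece containing a vertex of $S_0$ contains all neighbors of that vertex in $G$. Any other $S_0$-piece is a cell outside $W$ with no neighbor in $S_0$. It is thus the only cell, and it contains the neighborhood of every heavy vertex. By \Cref{thm:pieces}(i), it follows that
\begin{equation}\label{eq:large}
\text{if $A\neq\emptyset$, then every piece has more than $\Delta$ vertices.}
\end{equation}
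The same reasoning bounds $q(S_0)$ by $n/\Delta$ when $A\neq\emptyset$. Hence, whether or not $A$ is empty, \Cref{thm:pieces} gives
\begin{equation}\label{eq:S}
|S\setminus S_0|\le n/\Delta,\qquad \vol_{G'}(S\setminus S_0)\le 7\eps^2pdn,\qquad \mu(S)\le\max\{\eps^{-2}d'(q-1),\,n/d\}.
\end{equation}

\medskip\noindent\emph{Estimating the losses.}
We bound the expectations of several random variables.
\begin{enumerate}[(a)]
\item There are at most $n/(\eps d)$ cheap cells, so $\mathbb E\vol_G(S_0\setminus R)\le \frac{n}{\eps d}\cdot d^{-1/2}\cdot d^{3/2}=n/\eps$.

\item For a cell $X$, let $e_X$ be the number of edges with at least one end in $X$, and let $\sigma(X):=\max\{e_X-d|X|,0\}$. Let $\sigma(W)$ be the sum of $\sigma(X)$ over the cells in $W$. We claim that $\mathbb E\sigma(W)\le 2n$.

A cell with $|X|<\eps d$ has $|N(X)|\ge(1-2\eps)d$, so it is missed with probability at most $1/d$. As $\sum_X e_X=m$, such cells contribute at most $m/d\le n$. Every other cell that is not cheap has all its neighbors in the set $A^*$ of heavy vertices of degree above $d^{3/2}$, and $|A^*|\le m/d^{3/2}\le n/\sqrt d$. Consider the subgraph $F$ induced by $A^*$ and those of these cells that have $\sigma(X)>0$. The inequality $e(F)\le d\cdot v(F)$ shows that their values $\sigma(X)$ sum to at most $d|A^*|\le n\sqrt d$. Each is missed with probability at most $d^{-1/2}$, which proves the claim.

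\item We have $\mathbb E|W|\le n/\sqrt d$. Since $W$ consists of light vertices and depends only on $R\cap A$, also $\mathbb E|R\cap W|\le pn/\sqrt d$.

\item Let $U$ be the set of light vertices with no neighbor in $R$. By \eqref{eq:p}, $\mathbb E|U|\le n/d$.

\item The number $c$ of components of $G[R]$ is at most $\sum_{v\in R}1/(1+|N(v)\cap R|)$. A binomial variable $Z$ with parameters $\ell$ and $p$ satisfies $\mathbb E[1/(1+Z)]\le 1/(p(\ell+1))$. Thus $\mathbb Ec\le\sum_v 1/(\deg(v)+1)\le 2n/d$.

\item For a piece $P$ and a vertex $x\in A\setminus S$, let $d_P(x)$ be the number of neighbors of $x$ in $P$. These neighbors are all light. Call the pair $(x,P)$ \emph{bad} if $d_P(x)>d'$ and none of them is in $R$, and let $b$ be the sum of $d_P(x)$ over all bad pairs. Conditioning on $R\cap A$ and using \eqref{eq:p}, we get $\mathbb Eb\le m(1-p)^{d'}\le n$.
\end{enumerate}
By Markov's inequality, with probability $1-o(1)$ none of these variables exceeds the stated bound on its expectation by a factor of more than $\sqrt{\ln d}$. Since $pn\ge\ln d$, Chebyshev's inequality gives $|R|\ge(1-o(1))pn$ with probability $1-o(1)$. Finally, by Markov's inequality again, $\vol_G(R)\le 2(1+\eps^2)pm$ with probability at least $\eps^2/2$. We fix an outcome in which all of this holds. As $pd\ge\ln d$, we then have
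\begin{equation}\label{eq:errors}
\vol_G(S_0\setminus R)+\sigma(W)+\lambda|W|+d|U|+dc+b=o(pdn),\qquad |R\setminus W|\ge(1-o(1))pn.
\end{equation}
The set $R\setminus W$ is non-empty and is covered by the pieces, so $q\ge1$.

\medskip\noindent\emph{Connecting inside the pieces.}
Let $D:=(R\cup S\cup U)\setminus W$. For every piece $P$, the set $D\cap P$ dominates $P$. Indeed, a vertex of $P\setminus D$ is light and has a neighbor in $R$. That neighbor lies in the same cell or in $R\cap A\subseteq S$, and hence in $P$.

There are no edges between $R\cap W$ and $R\setminus W$. So $G[D]$ has at most $c+|S\setminus R|+|U|$ components, which is $o(pn)$ by \eqref{eq:S} and \eqref{eq:errors}. If a dominating set of a connected graph is disconnected, then two of its components are joined by a path with at most two inner vertices. By repeatedly adding such paths we extend each $D\cap P$ to a non-empty connected set $T_P\subseteq P$. In total this adds $o(pn)$ vertices, all of them light. The union $T$ of the sets $T_P$ therefore satisfies
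\begin{equation}\label{eq:T}
|T|\ge(1-o(1))pn,\qquad \vol_{G'}(T)\le 2(1+\eps^2)pm+\vol_{G'}(S\setminus S_0)+o(pdn).
\end{equation}
For a piece $P$, let $G_P$ be the subgraph of $G'$ induced by $P$ and its neighbors in $G'$. Let $H_P$ arise from $G_P$ by deleting $T_P$ and all vertices with no neighbor in $T_P$. Note that $P\setminus T_P\subseteq V(H_P)$. It remains to show that some $H_P$ is $d'$-dense.

\medskip\noindent\emph{Case 1: $A=\emptyset$.}
Here $S=W=\emptyset$, there is a single piece $P$, and $H:=H_P=G-T$. By \eqref{eq:T} and the minimum degree of $G$ we have $|T|=O(pn)$, so $v(H)\ge(1-2\eps)d'$. Put $s:=1-(1-\eps^2)p$. Then \eqref{eq:T} gives $v(H)\le sn$ and
\[
e(H)\ge m-2(1+\eps^2)pm-o(pdn)\ge s^2m-(4+o(1))\eps^2pdn.
\]
On the other hand, $sd-d'\ge 5\eps pd$, so (F2) and (F3) yield
\[
\theta(v(H),d')\le\theta(sn,d')\le s^2\theta(n,d)-5\eps^2spdn<s^2m-(5-o(1))\eps^2pdn.
\]
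Thus $H$ is $d'$-dense.

\medskip\noindent\emph{Case 2: $A\ne\emptyset$.}
Suppose that no $H_P$ is $d'$-dense. For a graph $F$, write $\beta(F):=e(F)-d'v(F)$. We first claim that every piece satisfies
\begin{equation}\label{eq:upper}
\beta(H_P)\le\eps d'|T_P|-\eps^{-2}d'^2.
\end{equation}
If $v(H_P)\ge\eps^{-3}d$, then $\beta(H_P)\le-\eps^{-2}d'^2$ by (F2). Otherwise $|T_P|\ge\eps^{-3}d$ by \eqref{eq:large}. The right-hand side of \eqref{eq:upper} is then non-negative, while $\beta(H_P)\le0$ by (F1).

Next we bound $\sum_P\beta(H_P)$ from below. Since $m>d(n-\eps^{-2}d)$, we have
\[
\beta(G')\ge\beta(G)-\sigma(W)-\lambda|W|\ge\lambda n-\eps^{-2}d^2-o(pdn).
\]
As $A$ is independent, the graphs $G_P$ partition the edges of $G'$, and their orders sum to at most $v(G')+\mu(S)$. So by \eqref{eq:S},
\[
\sum_P\beta(G_P)\ge\beta(G')-d'\mu(S)\ge\beta(G')-\eps^{-2}d'^2(q-1)-n.
\]
Deleting a vertex of degree at most $\ell$ lowers $\beta$ by at most $\ell-d'$. A vertex $x$ deleted from $G_P$ for having no neighbor in $T_P$ lies in $A\setminus S$, and either $d_P(x)\le d'$ or $(x,P)$ is bad. Hence
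\[
\sum_P\beta(H_P)\ge\sum_P\beta(G_P)-\vol_{G'}(T)+d'|T|-b.
\]
We combine the last three estimates with the sum of \eqref{eq:upper} over all $q$ pieces. The terms involving $q$ cancel, and we are left with
\[
\lambda n\le\eps^{-2}(d^2-d'^2)+\vol_{G'}(T)-(1-\eps)d'|T|+o(pdn).
\]
There is a heavy vertex, so $n>2\eps^{-3}d$, and the first term on the right is at most $2\eps^{-2}d\lambda\le\eps\lambda n$. By \eqref{eq:S} and \eqref{eq:T} we have $\vol_{G'}(T)\le(2+\eps)pdn$ and $(1-\eps)d'|T|\ge(1-2\eps)pdn$. Dividing by $pdn$, we arrive at
\[
(1-\eps)(1+5\eps)\le 1+3\eps+o(1).
\]
This is false for large $d$, and the lemma follows.
\end{proof}

We now obtain the upper bound by iterating \Cref{lem:step}.

\begin{proof}[Proof of the upper bound in \Cref{thm:main}]
Let $t$ be large in terms of $\eps$, let $M:=\lceil(1+15\eps)t\ln t\rceil$, and let $G$ have average degree at least $2M$. By passing to a minimal non-empty subgraph with $e(G)\ge M\cdot v(G)$, we may assume that equality holds and that every subgraph $F$ has $e(F)\le M\cdot v(F)$. At most $\eps v(G)$ vertices have degree above $2M/\eps$, so they span at most $\eps M v(G)$ edges. Delete these edges. The resulting graph $H_0$ is $d_0$-dense for $d_0:=(1-\eps)M$, and each of its edges has an end of degree at most $2M/\eps$.

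Define $d_i:=d_{i-1}-(1+5\eps)^2\ln d_{i-1}$ for $i=1,\dots,t$. Each step subtracts at most $(1+12\eps)\ln t$, and $(1-2\eps)M\ge(1+12\eps)t\ln t$. Thus $d_i\ge\eps M$, and so $2M/\eps\le2\eps^{-3}d_i$, for all $i\le t$. We may therefore apply \Cref{lem:step} $t$ times. The $i$th application gives disjoint subgraphs $T_i$ and $H_i$ of $H_{i-1}$ such that $T_i$ is non-empty and connected, $H_i$ is $d_i$-dense, and every vertex of $H_i$ has a neighbor in $T_i$. For $i<j$ we have $T_j\subseteq H_i$, so $(T_1,\dots,T_t)$ is a dominating $K_t$-model. Since $\eps$ was arbitrary, $\ddom(t)\le(2+o(1))t\ln t$.
\end{proof}

\subsection{The lower bound}

The other half of \Cref{thm:main} follows by letting $\gamma$ tend to zero in the next proposition.

\begin{prop}\label{prop:lower}
For every $0<\gamma<1/10$ and all sufficiently large $t$, there is a bipartite graph of average degree at least $2(1-6\gamma)t\ln t$ without a dominating $K_t$-model.
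\end{prop}

\begin{proof}
Take disjoint sets $A$ and $B$ of sizes $a:=\lfloor(1-4\gamma)\gamma^{-1}t\ln t\rfloor$ and $b:=\lceil a/\gamma\rceil$. Join each pair in $A\times B$ independently with probability $\gamma$. With high probability the average degree is $(2+o(1))\gamma a/(1+\gamma)$, which exceeds $2(1-6\gamma)t\ln t$.

Suppose that $(T_1,\dots,T_t)$ is a dominating model. If $T_j$ avoids $B$, then it is a single vertex of $A$. All later subgraphs then lie in the independent set $B$, so there is at most one of them. Hence each of $T_1,\dots,T_{t-2}$ meets $B$. Put $u:=\lceil\gamma t\rceil$ and $\ell:=t-2-u\ge(1-2\gamma)t$, and pick one vertex of $B$ from each of $T_{\ell+1},\dots,T_{t-2}$. We obtain a set $Y\subseteq B$ of size $u$ and disjoint sets $A_i:=A\cap V(T_i)$, for $1\le i\le\ell$, such that every vertex of $Y$ has a neighbor in every $A_i$.

For a fixed choice of $Y,A_1,\dots,A_\ell$, this event has probability
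\[
\prod_{i=1}^{\ell}\big(1-(1-\gamma)^{|A_i|}\big)^{u}\le\exp\Big(-u\sum_{i=1}^{\ell}(1-\gamma)^{|A_i|}\Big)\le\exp\big(-u\ell(1-\gamma)^{a/\ell}\big),
\]
where the last step uses convexity. Since $1-\gamma\ge e^{-\gamma/(1-\gamma)}$ and $\frac{1-4\gamma}{(1-\gamma)(1-2\gamma)}\le1-\gamma$, we have $(1-\gamma)^{a/\ell}\ge t^{\gamma-1}$. The probability is thus at most $\exp(-\gamma t^{1+\gamma}/2)$. There are at most $2^bt^a=\exp(O(t(\ln t)^2))$ choices, so with high probability no dominating $K_t$-model exists.
\end{proof}

\subsection{Colorings}

\begin{proof}[Proof of \Cref{cor:col,cor:tri}]
Let $G$ have no dominating $K_t$-model, and put $d:=\lfloor\ddom(t)\rfloor$. Every non-empty subgraph of $G$ has a vertex of degree at most $d$. So $G$ is $d$-degenerate, and greedy coloring proves \Cref{cor:col}.

Martinsson~\cite{M25} proved that triangle-free $d$-degenerate graphs have fractional chromatic number at most $(4+o(1))d/\ln d$. Molloy~\cite{M19} proved that triangle-free graphs of maximum degree at most $d$ have chromatic number at most $(1+o(1))d/\ln d$, and this applies to $G$ if $G$ is triangle-free and regular. By \Cref{thm:main} we have $d/\ln d=(2+o(1))t$, which gives \Cref{cor:tri}.
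\end{proof}

\section{Concluding remarks}

We have shown that $\ddom(t)=(2+o(1))t\ln t$. The graphs in \Cref{prop:lower} are far from regular: their minimum degree is only about half their average degree. The minimum degree that forces a dominating $K_t$-model is therefore located only up to a factor of two, between $(1-o(1))t\ln t$ and $(2+o(1))t\ln t$.

\begin{problem}
Does minimum degree $(1+o(1))t\ln t$ force a dominating $K_t$-model?
\end{problem}

The same graphs show that degeneracy alone cannot improve the order of magnitude in \Cref{cor:col}. They are bipartite, however, and so say nothing about the chromatic number itself. Our results do not decide whether the theorem of Norin and Steiner~\cite{NS26} extends to dominating models, although \Cref{cor:tri} gives some evidence that it does.

\begin{problem}
Is every graph without a dominating $K_t$-model $O(t)$-colorable?
\end{problem}

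A linear bound on the fractional chromatic number, without the assumption of triangle-freeness, would be a natural first step.

\end{document}
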